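\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pg}{\mathbb{P}_g}
\newcommand{\CPS}{{\mathbb{CP}}{}^{1}}
\DeclareMathOperator{\Int}{int}

\title[Generalized star surgeries are symplectic]
{A Short Proof that the Generalized Star Surgeries are Symplectic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akhmedov and Katzarkov associated to the generalized star relation
$(t_{a_0}t_{a_1}\cdots t_{a_{2g+1}})^{2g+1}=t_{c_1}t_{c_2}^{g}t_{c_3}$
two surgeries on $4$-manifolds, and showed that both are symplectic. We give an
elementary proof of their theorem, valid for all $g\geq 1$ and all symplectic areas.
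It rests on one explicit plurisubharmonic function and one inequality. It uses no
symplectic sums, no symplectic neighborhood theorem, and no classification of contact
structures.
\end{abstract}

\maketitle

\section{Introduction}

An equality between two products of right-handed Dehn twists gives two Lefschetz
fibrations over the disk with the same boundary, and hence a surgery on $4$-manifolds.
The lantern relation, for instance, gives a rational blowdown \cite{FS, EG}, which is
a symplectic operation by the work of Symington \cite{Sym}. Akhmedov and Katzarkov
\cite{AK} applied this principle to the generalized star relation (GSR). Its two sides
describe a Stein domain $S_g$ and a linear plumbing $\Pg$ of a genus $g$ surface of
square $-3$ and $g-1$ spheres of square $-2$. The main theorem of \cite{AK} says that
replacing $S_g$ by $\Pg$, and replacing $\Pg$ by $S_g$, are both symplectic
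operations. For the first, the argument there collapses vanishing cycles and resolves
the resulting singularity. For the second, it uses a symplectic sum when $g=1$ and a
sequence of $3$-fold sums when $g\geq 2$.

It is remarked in \cite{AK} that one can also argue by convexity. The difficulty is
then to show that the core of a symplectic plumbing has a convex neighborhood, and to
identify the contact structure on the boundary. Gay and Stipsicz \cite{GS} proved
convexity for all negative definite configurations, and Park and Stipsicz \cite{PS}
identified the contact structure with the help of \cite{CNP}. The shortest earlier
route we know is the theorem of Gay and Mark \cite{GM}, which does both for a class of
graphs containing that of $\Pg$. They build symplectic disk bundles with singular
Liouville fields, plumb them so as to realize prescribed areas, and construct a
compatible Lefschetz fibration piece by piece. A symplectic neighborhood theorem for
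configurations then carries this model into the given manifold.

Our goal is to show that the GSR surgeries need none of these more general
constructions. We work with the given form $\omega$, which after an isotopy tames the
complex structure of $\Pg$ near the core. We write down a function $\varphi$, formula
\eqref{eq:phi} below, such that $\omega=d(d^c\varphi+\beta)$ with $\beta$ smooth. A
single inequality shows that the whole segment $d^c\varphi+s\beta$, $0\le s\le 1$,
consists of contact forms on the low level sets of $\varphi$. The end $s=1$ gives
convexity. The end $s=0$ is invariant under a circle action, and this identifies the
open book. The idea of obtaining convexity from a logarithmic pole that dominates a
bounded error is due to McLean \cite{Mc}; see also Li and Mak \cite{LM}. What we add is
the explicit function and the segment, together with the use of taming to reduce the
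estimate to linear algebra.

Section~\ref{sec:ob} recalls, with proof, the standard gluing lemma.
Section~\ref{sec:lf} introduces $S_g$ and $\Pg$ and gives holomorphic coordinates on
$\Pg$. The theorem is proved in Section~\ref{sec:main}. Apart from textbook material,
the only results we quote are the two needed to define the surgeries: the relation
itself, and the existence of the Stein structure on $S_g$.

\section{Open Books and Symplectic Fillings}\label{sec:ob}

Throughout, contact forms are positive, that is, $\alpha\wedge d\alpha>0$.

\begin{defn}\label{def:ob}
Let $M$ be a closed oriented $3$-manifold. An \emph{open book} $(B,\theta)$ on $M$ is
given by a smooth map $z=re^{i\theta}\colon M\to\C$ such that $0$ is a regular value
and $\theta$ has no critical points off the binding $B=z^{-1}(0)$. A contact form
$\alpha$ is \emph{adapted} if
\begin{equation}\label{eq:adapted}
d\theta\wedge d\alpha>0\ \text{ on } M\setminus B,\qquad
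\alpha\wedge r\,dr\wedge d\theta>0\ \text{ along } B .
\end{equation}
In words, $d\alpha$ is positive on the pages and $\alpha$ is positive on their
boundary. A compact symplectic $4$-manifold with oriented boundary $M$ is a
\emph{filling of the open book} if its symplectic form has a primitive near $M$ whose
restriction to $M$ is joined to an adapted form by a path of contact forms.
\end{defn}

In particular, a strong filling of a contact structure supported by the open book is a
filling in this sense. The next lemma combines Giroux's uniqueness argument
\cite{Gi, Et2} with convex gluing \cite{Et1}.

\begin{lem}\label{lem:glue}
Let $F$ and $F'$ be fillings of the same open book on $M$, and let $F$ be
symplectically embedded in the interior of a symplectic $4$-manifold $(X,\omega)$.
Then $(X\setminus\Int F)\cup_M F'$, with a collar inserted along $M$, has a symplectic
form equal to $\omega$ on $X\setminus \Int F$ and to a positive multiple of the given
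form on $F'$.
\end{lem}

\begin{proof}
We first join any two adapted forms $\alpha_0,\alpha_1$ through contact forms. Choose
$\epsilon>0$ so that both satisfy the second inequality of \eqref{eq:adapted} on
$\{r\le\epsilon\}$. Let $\mu=h(r)\,d\theta$, where $h$ is nondecreasing, equal to
$r^2$ near $0$, and constant for $r\geq\epsilon$. If $\alpha$ is a convex combination
of $\alpha_0$ and $\alpha_1$, then
\[
(\alpha+K\mu)\wedge d(\alpha+K\mu)=\alpha\wedge d\alpha
+K\bigl(h\,d\theta\wedge d\alpha+h'\,\alpha\wedge dr\wedge d\theta\bigr),
\]
and the coefficient of $K$ is everywhere positive. So for large $K$ the polygonal path
with vertices $\alpha_0$, $\alpha_0+K\mu$, $\alpha_1+K\mu$, $\alpha_1$ consists of
contact forms.

Hence there is a smooth path of contact forms $\gamma_s$, $-1\le s\le 0$, constant
near its ends, from the form induced by $F'$ to the form induced by $F$. The Liouville
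flows give collars of $M$ in $F'$ and $F$ on which the symplectic forms are
$d(e^t\gamma_{-1})$ and $d(e^t\gamma_0)$, with $t\le0$. On $[-T,0]\times M$ we have
\[
\bigl(d(e^t\gamma_{t/T})\bigr)^2
=2e^{2t}\,dt\wedge(\gamma_s+T^{-1}\dot\gamma_s)\wedge d\gamma_s,\qquad s=t/T,
\]
which is positive for large $T$. Insert this symplectic collar between $F'$ and
$X\setminus\Int F$, and multiply the form on $F'$ by $e^{-T}$.
\end{proof}

\section{Lefschetz Fibrations}\label{sec:lf}

\subsection{The two sides of the relation}
Fix $g\ge1$. The surface of genus $g$ with boundary curves $c_1,c_2,c_3$ is a regular
neighborhood of a chain of curves $a_1,\dots,a_{2g+1}$ together with a curve $a_0$
that meets $a_2$ once and misses the others. Here $a_0$, $a_1$ and $c_2$ bound a pair
of pants. The \emph{generalized star relation} \cite{LaP, PSt} is the identity
\begin{equation}\label{eq:gsr}
(t_{a_0}t_{a_1}\cdots t_{a_{2g+1}})^{2g+1}=t_{c_1}t_{c_2}^{g}t_{c_3}
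\end{equation}
in the mapping class group of this surface.

Let $S_g$ and $\Pg$ be the Lefschetz fibrations over the disk given by the left and
right sides. Each projection restricts to an open book on the boundary, and
\eqref{eq:gsr} says that the two open books are isomorphic. We fix any isomorphism and
use it in all gluings. A Lefschetz fibration over the disk with bounded fibers and
homologically essential vanishing cycles has a Stein structure whose boundary contact
structure is supported by the boundary open book \cite{LoP, AO}, \cite[Appendix]{Pl}.
As in \cite{AK}, $S_g$ carries such a structure. It is therefore a filling of its
boundary open book, and we use nothing else about it.

\subsection{Holomorphic coordinates on the plumbing}
Let $\Sigma$ be the compact Riemann surface of $\eta^2=1+\zeta^{2g+1}$, which has
genus $g$. Let $p_1,p_3$ be the two simple zeros of $\zeta$, and let $p_2$ be the
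point at infinity, where $\zeta$ and $\eta$ have poles of orders $2$ and $2g+1$.
Denote the projection $\Sigma\times\C\to\C$ by $z$. Blow up $(p_1,0)$ and $(p_3,0)$.
Then blow up, $g$ times in succession, the point where the proper transform of
$\{p_2\}\times\C$ meets $\{z=0\}$. Finally, delete the proper transforms of the three
sections $\{p_i\}\times\C$. Call the resulting complex surface $(W,J)$.

The compact components of the fiber $\{z=0\}$ form a chain
\[
E=E_0\cup E_1\cup\dots\cup E_{g-1},
\]
where $E_0\cong\Sigma$ has square $-3$ and the others are spheres of square $-2$. The
fiber has three more components $L_i\cong\C$, namely the last exceptional curves over
the $p_i$, each with one point removed. Put
\[
x=z/\zeta,\qquad y=\eta\,x^g .
\]

The usual blowup charts $U_0,\dots,U_g$ cover $W$. The first is
$U_0=(\Sigma\setminus\{p_2\})\times\C$, with $x$ as second coordinate. There
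$z=x\zeta$ and $E_0=\{x=0\}$. The others lie over a small disk about $p_2$ with
coordinate $\tau$. For $1\le j\le g$, the chart $U_j$ has coordinates $(u,v)$ with
\begin{equation}\label{eq:charts}
z=uv,\quad \tau=u^{j-1}v^{j},\quad
x\doteq u^{2j-1}v^{2j+1},\quad y\doteq u^{g-j+1}v^{g-j}.
\end{equation}
Here $\doteq$ means equality up to a nowhere vanishing holomorphic factor, and the
last two formulas follow from $x\doteq z\tau^2$ and $y\doteq z^g/\tau$. In $U_j$, the
axis $\{u=0\}$ lies in $E_{j-1}$. The axis $\{v=0\}$ lies in $E_j$ if $j<g$, and is
$L_2$ if $j=g$.

\begin{lem}\label{lem:xyz}
The functions $x,y$ are holomorphic on $W$, with common zero set $E$. The map
$(x,y,z)\colon W\to\C^3$ is proper, and is an immersion on $W\setminus E$.
\end{lem}

\begin{proof}
The first statement is read off from the charts. Before the sections are deleted, $z$
is proper. The sections are cut out by $\zeta/z=1/x$ for $p_1,p_3$, and by
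$\tau/z^g\doteq1/y$ for $p_2$. So $x$ or $y$ tends to infinity at each deleted point,
which gives properness. On $U_0\setminus E$ we recover $\zeta=z/x$ and $\eta=y/x^g$.
The rest of $W\setminus E$ is $\{v=0,\ u\neq0\}\subset U_g$, where $y\doteq u$ and
$z=uv$ are local coordinates.
\end{proof}

Multiplication of $z$ by $\sigma\in\C^*$ lifts to an action on $W$, under which
\begin{equation}\label{eq:action}
(x,y,z)\longmapsto(\sigma x,\sigma^g y,\sigma z).
\end{equation}
The critical points of $z$ are the $g+2$ nodes of the fiber $\{z=0\}$. This fiber is
transverse to the hypersurface $|x|^2+|y|^2=1$, which cuts a disk out of each $L_i$.
So for small $\delta>0$, the function $z$ is a Lefschetz fibration on the compact set
\begin{equation}\label{eq:P}
\{\,|x|^2+|y|^2\le1,\ |z|\le\delta\,\}\subset W .
\end{equation}
Smoothing the nodes shows that the regular fiber has genus $g$ and three boundary
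curves, and that the vanishing cycles are $c_1$, $c_3$ and $g$ parallel copies of
$c_2$. Thus \eqref{eq:P} is $\Pg$, the plumbing with core $E$. By \eqref{eq:action},
every $\R_{>0}$-orbit in $W\setminus E$ crosses $\partial\Pg$ once and transversally,
and we round the corners so that this remains true.

\section{The Surgeries Defined by the Generalized Star Relation}\label{sec:main}

\subsection{Taming and a potential function}
A $2$-form $\omega$ \emph{tames} $J$ if $\omega(e,Je)>0$ for all vectors $e\ne0$. This
is an open condition. We call $(\Pg,\omega)$ a \emph{symplectic plumbing} if $\omega$
is a symplectic form inducing the given orientation, is positive on each $E_k$, and
makes the $E_k$ meet orthogonally. Nothing is assumed about the areas of the $E_k$ or
about $\omega$ near $\partial\Pg$. The following lemma is a version of the familiar
fact that symplectic surfaces are holomorphic for a tame almost complex structure.

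\begin{lem}\label{lem:tame}
If $(\Pg,\omega)$ is a symplectic plumbing, there is a diffeomorphism $f$ of $\Pg$,
equal to the identity on $E$ and near $\partial\Pg$, such that $f^*\omega$ tames $J$
near $E$.
\end{lem}

\begin{proof}
Split $TW|_{E_k}=TE_k\oplus\nu_k$ into complex line bundles, with $\nu_k$ tangent to
the other branch at each double point of $E$. The $\omega$-orthogonal complement of
$TE_k$ is the graph of a real linear map $\ell\colon\nu_k\to TE_k$, which vanishes at
the double points. Extend $\ell$ by zero on $TE_k$, so that $\ell^2=0$. Then
$(1+\ell)^*\omega$ is a direct sum of area forms on $TE_k$ and $\nu_k$. The first is
positive, and so is the second because $\det(1+\ell)=1$. Hence $(1+\ell)^*\omega$
tames $J$. By continuity, $(1+t\ell)^*\omega$ tames $J$ for all $t\in[0,1]$ on small
disks about the double points.

Let $\kappa\colon E\to[0,1]$ be a cutoff function equal to $0$ near the double points
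and to $1$ outside these disks. In thin tubular neighborhoods of the $E_k$, choose a
compactly supported vector field that vanishes on $E$ and has derivative $\kappa\ell$
along $E$. Its time-one map $f$ satisfies $df=\exp(\kappa\ell)=1+\kappa\ell$ along
$E$. So $f^*\omega$ tames $J$ along $E$, and hence near $E$.
\end{proof}

Write $d^c\varphi=-\frac1{4\pi}\,d\varphi\circ J$, so that the Fubini--Study form
$\omega_{FS}=dd^c\log(1+|q|^2)$ has area $1$ on $\CPS$. Norms are taken in a fixed
Riemannian metric on $W$. Given $A_0,\dots,A_{g-1}>0$, define
\begin{equation}\label{eq:phi}
\varphi=|x|^2+|y|^2+|z|^2+\sum_{k=0}^{g-1}\frac{A_k}{2g+1}
\log\bigl(|x^{g-k}|^2+|y^{2k+1}|^2\bigr).
\end{equation}
This function is smooth on $W\setminus E$ and equals $-\infty$ on $E$.

\begin{lem}\label{lem:phi}
The form $dd^c\varphi$ is K\"ahler on $W\setminus E$, and extends to a smooth closed
form $\Omega$ on $W$ with $\int_{E_k}\Omega=A_k$ for all $k$. Moreover,
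$|d\varphi|\to\infty$ at $E$.
\end{lem}

\begin{proof}
Let $\varphi_k$ be the $k$-th logarithm in \eqref{eq:phi}, and let
$q_k=y^{2k+1}/x^{g-k}$. The charts give
\[
q_k=\eta^{2k+1}x^{k(2g+1)}\ \text{ on }U_0,\qquad
q_k\doteq\bigl(u^{k-j+1}v^{k-j}\bigr)^{2g+1}\ \text{ on }U_j,\ j\geq1 .
\]
So $q_k$ is holomorphic on $U_j$ for $j\le k$, and $1/q_k$ is holomorphic on $U_j$ for
$j>k$. Thus $q_k$ is a holomorphic map $W\to\CPS$. It is identically $0$ on $E_j$ for
$j<k$ and identically $\infty$ on $E_j$ for $j>k$. On $E_k$ it has degree $2g+1$,
since its only pole there is the origin of $U_{k+1}$, where $q_k\doteq v^{-(2g+1)}$.
Now
\[
\varphi_k=
\begin{cases}
(g-k)\log|x|^2+\log(1+|q_k|^{2}) & \text{on } U_j,\ j\le k,\\
(2k+1)\log|y|^2+\log(1+|q_k|^{-2}) & \text{on } U_j,\ j>k .
\end{cases}
\]
In each case the function $x$ or $y$ in the first term vanishes exactly on
$E\cap U_j$. Hence $dd^c\varphi_k=q_k^*\omega_{FS}$ off $E$, and we may take
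\[
\Omega=dd^c\bigl(|x|^2+|y|^2+|z|^2\bigr)+\sum_k\frac{A_k}{2g+1}\,q_k^*\omega_{FS}.
\]
The first term is exact, and is K\"ahler off $E$ by Lemma~\ref{lem:xyz}. The sum is
semipositive and has the required periods.

The same formulas show that in each chart $\varphi$ is a smooth function plus
$\sum m_w\log|w|^2$, where $m_w>0$ and $w$ runs over the one or two coordinates that
cut out $E$. So $\partial\varphi-\sum m_w\,dw/w$ is smooth, and
$|d\varphi|\to\infty$.
\end{proof}

By \eqref{eq:action}, $\varphi$ is invariant under the circle $|\sigma|=1$. Along each
$\R_{>0}$-orbit in $W\setminus E$ it has positive derivative and runs from $-\infty$
to $+\infty$. Therefore, for large $b$, the sets
\[
N_b=\{\varphi\le-b\}
\]
are compact domains in $\Int\Pg$, and they shrink to $E$ as $b\to\infty$. The orbits
make $\Pg\setminus\Int N_b$ a collar, and they preserve $\{z=0\}$ and $\theta=\arg z$.
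So $N_b$ is $\Pg$ minus a collar, and $z|_{\partial N_b}$ defines the same open book
as $z|_{\partial\Pg}$.

\begin{lem}\label{lem:key}
Let $\omega$ be a symplectic form on $\Pg$ that tames $J$ near $E$, and define
$\varphi$ using $A_k=\int_{E_k}\omega$. For large $b$, the manifold $(N_b,\omega)$ is
a filling of the open book $z|_{\partial N_b}$.
\end{lem}

\begin{proof}
Since $\Pg$ deformation retracts onto $E$, and $\omega$ and $\Omega$ have the same
periods, $\omega=\Omega+d\beta$ for a smooth $1$-form $\beta$ on $\Pg$. For
$0\le s\le1$, consider on $\Pg\setminus E$ the forms
\[
\lambda_s=d^c\varphi+s\beta,\qquad d\lambda_s=(1-s)\Omega+s\omega .
\]
They satisfy
\begin{equation}\label{eq:key}
\begin{split}
d\varphi\wedge\lambda_s\wedge d\lambda_s
={}&(1-s)\,\bigl[d\varphi\wedge d^c\varphi\wedge\Omega\bigr]\\
&+s\,\bigl[d\varphi\wedge d^c\varphi\wedge\omega
+d\varphi\wedge\beta\wedge d\lambda_s\bigr].
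\end{split}
\end{equation}

For a covector $\xi\neq0$, the $2$-form $\xi\wedge(-\xi\circ J)$ has a complex line as
its kernel and is positive on every other complex line. Its product with any form
taming $J$ is therefore positive. In particular, the first bracket in \eqref{eq:key}
is positive off $E$. Now fix a compact neighborhood of $E$ on which $\omega$ tames
$J$. The product $\xi\wedge(-\xi\circ J)\wedge\omega$ is quadratic in $\xi$, and
$\beta$ and $d\lambda_s$ are uniformly bounded. So on this neighborhood the second
bracket is at least
\[
\bigl(C_1|d\varphi|^2-C_2|d\varphi|\bigr)\,\mathrm{vol},
\]
with constants $C_1,C_2>0$ independent of $s$. This is positive near $E$, because
$|d\varphi|\to\infty$. Hence, for large $b$, every $\lambda_s$ restricts to a contact
form on $\partial N_b$.

As $\lambda_1$ is a primitive of $\omega$, it remains to join
$\lambda_0|_{\partial N_b}$ to an adapted form. Let $R$ generate the circle action.
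Then $-JR$ generates the $\R_{>0}$-action, so
$\lambda_0(R)=\frac1{4\pi}d\varphi(-JR)>0$. Thus $\lambda_0$ is joined by positive
rescalings to the contact form $\alpha=\lambda_0/\lambda_0(R)$ on $\partial N_b$. This
form is invariant and $\alpha(R)=1$, so $\iota_Rd\alpha=0$. Since $d\theta(R)=1$, we
get
\[
d\theta\wedge d\alpha=\alpha\wedge d\alpha>0
\]
off the binding. At a point of the binding, $\ker dz$ is the complex line spanned by
$R$, so $dz$ is injective on the complex line $\ker\alpha=\ker\partial\varphi$. Hence
$r\,dr\wedge d\theta=\frac i2\,dz\wedge d\bar z$ is positive on this line. So is
$d\alpha$, which equals $\Omega/\lambda_0(R)$ there. Therefore
$\alpha\wedge r\,dr\wedge d\theta$ is a positive multiple of $\alpha\wedge d\alpha$,
and $\alpha$ is adapted.
\end{proof}

\subsection{The surgery and its reverse}
The following operations were introduced in \cite{AK}.

\begin{defn}
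If $S_g$ is symplectically embedded in a closed symplectic $4$-manifold $X$, the
\emph{GSR surgery} produces $X_g=(X\setminus\Int S_g)\cup\Pg$. If $\Pg$ is embedded as
a symplectic plumbing in a closed symplectic $4$-manifold $Y$, the \emph{reverse GSR
surgery} produces $Y_g=(Y\setminus\Int\Pg)\cup S_g$.
\end{defn}

\begin{thm}[Akhmedov--Katzarkov]\label{thm:main}
For every $g\geq1$, both surgeries can be performed symplectically. More precisely:
\begin{enumerate}[\rm(a)]
\item $X_g$ has a symplectic form that agrees with the form of $X$ on
$X\setminus\Int S_g$ and makes $\Pg$ a symplectic plumbing;
\item $Y_g$ has a symplectic form that agrees with the form of $Y$ on
$Y\setminus\Int\Pg$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) As an open subset of a blowup of $\Sigma\times\C$, the surface $W$ has a K\"ahler
form. Average it over the circle. The $E_k$ then meet orthogonally, because the circle
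acts on the coordinates $u,v$ of $U_j$ with the distinct weights $j$ and $1-j$. By
Lemma~\ref{lem:key}, $N_b$ with this form is a filling of the same open book as $S_g$.
Apply Lemma~\ref{lem:glue} with $F=S_g$ and $F'=N_b$.

(b) Precompose the embedding of $\Pg$ with the diffeomorphism of Lemma~\ref{lem:tame}.
This does not change $Y_g$, and now the form of $Y$ tames $J$ near $E$. By
Lemma~\ref{lem:key}, $N_b\subset Y$ is a filling of the same open book as $S_g$. Apply
Lemma~\ref{lem:glue} with $F=N_b$ and $F'=S_g$.

Since $\Pg$ is $N_b$ with a collar attached, the resulting manifolds are $X_g$ and
$Y_g$.
\end{proof}

\begin{rmk}
The proof does not use that $X$ and $Y$ are closed, and $S_g$ may be replaced by any
filling of the same open book. If the symplectic surfaces $E_k\subset Y$ only meet
transversally and positively, a small isotopy makes them orthogonal
\cite[Lemma~2.3]{Go}, and (b) applies.
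\end{rmk}

\begin{rmk}
The functions $x,y,z$ satisfy $x(y^2-x^{2g})=z^{2g+1}$. So the regular fibers of $z$
are Milnor fibers of the curve singularity $D_{2g+2}$, and the monodromy of $z$ is the
$(2g+1)$-st power of the monodromy of that singularity. This is the known origin of
\eqref{eq:gsr} in singularity theory (compare \cite{Ma}), and it motivated our choice
of $x$ and $y$. It is not used in the proof.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AO} S. Akbulut and B. Ozbagci, \emph{Lefschetz fibrations on compact Stein
surfaces}, Geom. Topol. \textbf{5} (2001), 319--334; erratum, 939--945.

\bibitem{AK} A. Akhmedov and L. Katzarkov, \emph{Symplectic surgeries along certain
singularities and new Lefschetz fibrations}, Adv. Math. \textbf{360} (2020), 106920;
arXiv:1812.06623.

\bibitem{CNP} C. Caubel, A. N\'emethi and P. Popescu-Pampu, \emph{Milnor open books
and Milnor fillable contact $3$-manifolds}, Topology \textbf{45} (2006), 673--689.

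\bibitem{EG} H. Endo and Y. Gurtas, \emph{Lantern relations and rational blowdowns},
Proc. Amer. Math. Soc. \textbf{138} (2010), 1131--1142.

\bibitem{Et1} J. B. Etnyre, \emph{Symplectic convexity in low-dimensional topology},
Topology Appl. \textbf{88} (1998), 3--25.

\bibitem{Et2} J. B. Etnyre, \emph{Lectures on open book decompositions and contact
structures}, Clay Math. Proc. \textbf{5} (2006), 103--141.

\bibitem{FS} R. Fintushel and R. Stern, \emph{Rational blowdowns of smooth
$4$-manifolds}, J. Differential Geom. \textbf{46} (1997), 181--235.

\bibitem{GM} D. Gay and T. E. Mark, \emph{Convex plumbings and Lefschetz fibrations},
J. Symplectic Geom. \textbf{11} (2013), 363--375; arXiv:1111.5327.

\bibitem{GS} D. Gay and A. I. Stipsicz, \emph{Symplectic surgeries and normal surface
singularities}, Algebr. Geom. Topol. \textbf{9} (2009), 2203--2223.

\bibitem{Gi} E. Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les
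dimensions sup\'erieures}, Proc. ICM (Beijing, 2002), Vol. II, 405--414.

\bibitem{Go} R. E. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of
Math. \textbf{142} (1995), 527--595.

\bibitem{LaP} C. Labru\`ere and L. Paris, \emph{Presentations for the punctured
mapping class groups in terms of Artin groups}, Algebr. Geom. Topol. \textbf{1}
(2001), 73--114.

\bibitem{LM} T.-J. Li and C. Y. Mak, \emph{Symplectic divisorial capping in dimension
$4$}, arXiv:1407.0564.

\bibitem{LoP} A. Loi and R. Piergallini, \emph{Compact Stein surfaces with boundary as
branched covers of $B^4$}, Invent. Math. \textbf{143} (2001), 325--348.

\bibitem{Ma} M. Matsumoto, \emph{A presentation of mapping class groups in terms of
Artin groups and geometric monodromy of singularities}, Math. Ann. \textbf{316}
(2000), 401--418.

\bibitem{Mc} M. McLean, \emph{Reeb orbits and the minimal discrepancy of an isolated
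singularity}, Invent. Math. \textbf{204} (2016), 505--594; arXiv:1404.1857.

\bibitem{PS} H. Park and A. I. Stipsicz, \emph{Smoothings of singularities and
symplectic surgery}, J. Symplectic Geom. \textbf{12} (2014), 585--597.

\bibitem{PSt} A. Parlak and M. Stukow, \emph{Roots of Dehn twists on nonorientable
surfaces}, arXiv:1701.00531.

\bibitem{Pl} O. Plamenevskaya, \emph{Contact structures with distinct Heegaard Floer
invariants}, Math. Res. Lett. \textbf{11} (2004), 547--561.

\bibitem{Sym} M. Symington, \emph{Symplectic rational blowdowns}, J. Differential
Geom. \textbf{50} (1998), 505--518.

\end{thebibliography}

\end{document}
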